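\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{tm}{Theorem}
\newtheorem{pb}{Problem}

\newcommand\Sym{\operatorname{Sym}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\End{\operatorname{End}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title{Strong reconstruction for arbitrary cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We remove the hypothesis of generation by divisors from Kresch's strong
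reconstruction theorem. For every cohomology ring, two Koszul homology groups
give a minimal set of starting numbers and the relations which these must
satisfy. We show that reconstruction with a bounded number of insertions
characterizes the rings generated by divisors. In the Fano case, finitely many
relations decide whether a nondegenerate small quantum product extends to a
solution to WDVV, and this fails for degenerate products.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}
\label{intro}

The genus 0 Gromov-Witten numbers of a projective manifold satisfy an
overdetermined quadratic system, the associativity relations or WDVV equations.
Kontsevich and Manin \cite{KM} proved that if the cohomology ring $A$ is
generated by divisors, then the numbers with at most two insertions other than
divisors determine the rest. They asked which relations follow from others.

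Under the same hypothesis, Kresch \cite{K} proved {\em strong reconstruction}:
such numbers extend to a solution precisely when the operators of small quantum
multiplication by divisors commute. Beyond this hypothesis he treated $G(2,4)$,
$\Sym^2\bP^2$ and $G(2,5)$ by individual calculations.

The closest later results are the unfolding theorem of Hertling and Manin
\cite{HM} and its logarithmic version by Reichelt \cite{R}. These allow any
subspace $V$ generating $A$ in place of the divisors. One prescribes all numbers
with at most two insertions outside $V$, subject to all commutation relations
along $V$; both lists are in general very redundant. Uniqueness is also known
when divisors generate only the small quantum ring (see \cite{HLYZZ}), and when
that ring is semisimple \cite{BM,T}. Those results do not say which data extend
to a potential with the required expansion in curve classes.

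After fixing notation (section \ref{review}) and recasting Kresch's identities
among the relations (section \ref{symbols}), we prove a strong reconstruction
theorem with no hypothesis on $A$ (Theorem \ref{main}, sections \ref{srt} and
\ref{srtproof}). In each curve class, the zeroth homology of an explicit complex
gives the starting numbers, and the first homology gives the relations left to
check. No starting number can be omitted, and Kresch's identities remove no
further relation. The theorem contains Kresch's, and it is sharper even for rings
generated by divisors: the curve classes needed for a Fano manifold are bounded
by the degrees of the defining equations of $A$, whatever the dimension.

One might hope for a theorem of Kresch's exact shape for every $A$, with some
larger bound on the number of insertions. In section \ref{divisors} we disprove
this for {\em every} ring not generated by divisors (Theorem \ref{converse}).
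Section \ref{finite} shows what remains true in the Fano case
(Theorem \ref{fano}). Finitely many relations suffice if the small quantum ring
is semisimple or generated by divisors, which covers all Grassmannians, while in
general no finite set suffices. Section \ref{examples} has examples.

Two limitations should be noted. The minimality of the relations in Theorem
\ref{main} is relative to Kresch's identities, and a remaining relation may be
vacuous for other reasons. Also, the criterion of Theorem \ref{fano} is explicit
only when $A^1$ has rank one.

\section{The basic problem}
\label{review}

We use the algebraic setting of \cite{K}. Let $A$ be a graded Gorenstein
$\Q$-algebra with $A^0=\Q$, $A^1\ne0$ and socle in degree $n\ge2$. Fix an
isomorphism $\int\colon A^n\to\Q$, extended by zero to $A$, and let $\pt\in A^n$
have integral 1. Write $\m=A^{\ge1}$, and let $(\ ,\ )$ be the form on $A^*$
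inverse to $\int ab$. Fix a full lattice $\Lambda\subset(A^1)^*$ and a strongly
convex polyhedral cone $\Theta\subset\Lambda\otimes\R$. We assume that
$C=\Theta\cap\Lambda\setminus\{0\}$ is nonempty. Classes in $C$ are called lower
or higher according to a linear function positive on $\Theta\setminus\{0\}$.

Let $T_1,\ldots,T_s$ be a homogeneous basis of $A^{\ge2}$, and let $y_\tau$ be
the corresponding $s$ coordinates of a point $y\in A$. The unknowns are numbers
$N(\beta;d)$ with $\beta\in C$ and $d\in\Z_{\ge0}^s$. We put $|d|=\sum d_j$ and
$$\Phi=\frac16\int y^3+\Gamma,\qquad
\Gamma=\sum_{\beta,d}N(\beta;d)\,e^{\langle\beta,y\rangle}\frac{y_\tau^d}{d!}.$$
Subscripts on $\Phi$ and $\Gamma$ denote derivatives. The quantum product is
defined by $\int(a*b)c=\Phi_{abc}$, and $X_a$ is the self-adjoint operator
$a*{}$. The WDVV equations say that
$$W(a,b;u,v):=\int([X_a,X_b]u)\,v=\int(b*u)(a*v)-\int(a*u)(b*v)$$
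vanishes. Equivalently, the expression
\begin{equation}
\label{split}
\Gamma_{ab(uv)}+\Gamma_{(ab)uv}+(d\Gamma_{ab},d\Gamma_{uv})
\end{equation}
is symmetric in $a,b,u,v$. The coefficient of
$e^{\langle\beta,y\rangle}y_\tau^d/d!$ in $W(a,b;u,v)$ is a {\em relation} of
degree $(\beta;d)$. It has a linear contribution, in the unknowns of class
$\beta$, and a quadratic contribution, in those of lower classes.

Define the {\em index} of $N(\beta;d)$ to be $3-n+\sum d_j(\deg T_j-1)$.
Relations with homogeneous entries are homogeneous for the index. Given
$K\in A^1$, the {\em dimension condition} requires $N(\beta;d)=0$ unless its
index is $\langle\beta,-K\rangle$. We impose it only where we say so.

\begin{pb}
For arbitrary $A$, find a minimal set of numbers which determines the others,
and the conditions under which it extends to a solution.
\end{pb}

\section{The three and five symbols relations}
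\label{symbols}

Fix $\beta\in C$. Let $P=\Sym(A^{\ge2})$, and let $\lambda\colon A\to P$ be zero
on $A^0$, the pairing with $\beta$ on $A^1$, and the inclusion on $A^{\ge2}$.
Identify the monomial $\lambda^d=\prod\lambda(T_j)^{d_j}$ with $N(\beta;d)$, and
let $\lambda^d[a,b;u,v]$ stand for the relation of degree $(\beta;d)$ in
$W(a,b;u,v)$. Differentiation by $a$ then becomes multiplication by $\lambda(a)$.
We extend $\lambda$ and the symbols $P$-linearly to $P\otimes A$.
By (\ref{split}), the linear contribution is
\begin{align*}
\ell[a,b;u,v]={}&\lambda(bu)\lambda(a)\lambda(v)+\lambda(av)\lambda(b)\lambda(u)\\
&-\lambda(au)\lambda(b)\lambda(v)-\lambda(bv)\lambda(a)\lambda(u).
\end{align*}

The symbol is skew in $a,b$, skew in $u,v$, and zero if an entry is 1.
Moreover, with sums taken over cyclic permutations of $a,b,c$,
\begin{gather}
\textstyle\sum[b,c;a,v]=0,\label{two}\\
\textstyle\sum\lambda(a)[b,c;u,v]=0,\label{three}\\
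\textstyle J(a,b,c;u,v):=\sum\bigl([b,c;au,v]-[b,c;u,av]\bigr)=0,\label{five}
\end{gather}
where (\ref{five}) is valid provided the relations in lower classes hold.
Identity (\ref{two}) is immediate. As for curvature tensors, it implies
$[a,b;u,v]=[u,v;a,b]$. Identity (\ref{three}) is Kresch's {\em three symbols
relation}; it follows from $\partial_aX_b=\partial_bX_a$. For (\ref{five}), the
Jacobi identity for $X_a,X_b,X_c$ reads
$$\textstyle\sum\bigl(W(b,c;a*u,v)-W(b,c;u,a*v)\bigr)=0.$$
Its part of class $\beta$ is $J$ plus multiples of relations in lower classes.
Taking linear terms also shows $\ell(J)=0$.

In this notation, Kresch's {\em five symbols relation} is the vanishing of
$$\pi(a_1,\ldots,a_5)=\sum_{i\in\Z/5}[a_{i+3},a_ia_{i+1};a_{i+2},a_{i+4}].$$

\begin{lm}
Modulo skew symmetry and (\ref{two}), the expressions $J$ and the expressions
$\pi$ have the same span.
\end{lm}

Indeed, comparing the terms which contain each product of two entries gives
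$J(a,b,c;u,v)=\pi(u,a,v,c,b)-\pi(u,a,v,b,c)$. Since $\pi$ is cyclically
invariant, it is totally symmetric modulo the $J$'s. It changes sign when its
entries are reversed, so it is zero modulo the $J$'s.

Let $\cE_\beta$ be the $P$-module generated by multilinear symbols $[a,b;u,v]$,
subject to skew symmetry, vanishing at 1, and (\ref{two})--(\ref{five}). This is
the space of relations of class $\beta$ modulo the three and five symbols
relations, and we have a map $\ell\colon\cE_\beta\to P$.
Choose $h\in A^1$ with $\lambda(h)=1$. By (\ref{three}),
\begin{equation}
\label{reduce}
[a,b;u,v]=\lambda(a)[h,b;u,v]-\lambda(b)[h,a;u,v].
\end{equation}

\section{Strong reconstruction theorem}
\label{srt}

Let $V\subset\m$ be any graded subspace which generates $A$; it contains $A^1$.
Put $P_V=\Sym(V^{\ge2})$ and $A_V=P_V\otimes A$. The kernel $L$ of
$\lambda\colon P_V\otimes V\to P_V$ is a free module, spanned by the elements
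$v-\lambda(v)h$. The polynomial ring $S=\Sym_{P_V}L$ acts on $A_V$.

Write $\delta a=a\otimes1-1\otimes a$. The Koszul complex
$\cK=\ext^\bullet L\otimes A\otimes A$, with $dv=\delta v$ for $v\in L$, computes
$\Tor^S(A_V,A_V)$. It has an involution which exchanges the two factors $A$ and
is $-1$ on $L$. We denote eigenspaces by $\pm$. Let $\bar\cK$ be $\cK^+$ with
$P_V\otimes(1\cdot A)$ divided out of its last term. It ends with
\begin{equation}
\label{complex}
\ext^2L\otimes\Sym^2A\longrightarrow L\otimes\ext^2A\longrightarrow
P_V\otimes\Sym^2(A/\Q),
\end{equation}
where
\begin{align*}
d(v\otimes a\wedge b)&=va\cdot b-a\cdot vb,\\
d(v\wedge w\otimes a\cdot b)&=w\otimes(va\wedge b-a\wedge vb)
-v\otimes(wa\wedge b-a\wedge wb).
\end{align*}
The multiplication map $\cK_0\to A_V$ kills boundaries and is injective on
$P_V\otimes(1\cdot A)$. So the homology of $\bar\cK$ in degrees 0 and 1 is
$$H_0(\beta)=(\Sym^2_SA_V)/(1\cdot A_V),\qquad H_1(\beta)=\Tor_1^S(A_V,A_V)^+.$$
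Give $\lambda(v)$ degree $\deg v-1$, and assign index $k+1-n$ to elements of
$\bar\cK$ of internal degree $k$.

\begin{tm}
\label{main}
For every $A$, $V$ and $\beta$ there is an exact sequence, preserving the index,
$$0\to H_1(\beta)\to\cE_\beta\stackrel{\ell}\to P\to H_0(\beta)\to0.$$
Choose a set $D_\beta$ of unknowns giving a basis of $H_0(\beta)$, a set
$U_\beta$ of relations whose linear contributions form a basis of the image of
$\ell$, and a set $E_\beta$ of linear combinations of relations giving a basis of
$H_1(\beta)$.
\begin{enumerate}
\item[(a)] The relations in the $U_\beta$ express every unknown as a polynomial
in the starting numbers $\bigcup D_\beta$. Given values of the starting numbers
extend to a solution to WDVV if and only if, after this substitution, they
satisfy every $E_\beta$. The extension is unique.
\item[(b)] Any set of unknowns which generates the ring $\Q[N]/(\mathrm{WDVV})$
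spans every $H_0(\beta)$, so $\bigcup D_\beta$ is a minimal generating set. No
member of $U_\beta\cup E_\beta$ follows from the others by the three and five
symbols relations.
\item[(c)] $D_\beta$ is finite if and only if $A$ is generated by $A^1$.
\end{enumerate}
\end{tm}

We take all these choices homogeneous. Then the dimension condition passes from
the starting numbers to all numbers, and only the parts of $H_0(\beta)$ and
$H_1(\beta)$ of index $\langle\beta,-K\rangle$ matter.

Here is the plan of the proof. We map (\ref{complex}) to
$\ell\colon\cE_\beta\to P$, and check directly that this gives the exact sequence
when $V=\m$. We then show that $H_0$ and $H_1$ are unchanged when a redundant
generator is added to $V$. The rest is an induction on $\beta$.

\section{Proof of the strong reconstruction theorem}
\label{srtproof}

{\em Step 1: the comparison map.}
Let $\cC=\bar\cK_1/d\bar\cK_2$. Define $P_V$-linear maps by
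$$\phi_0(a\cdot b)=\lambda(a)\lambda(b)\in P,\qquad
\phi_1(v\otimes a\wedge b)=[h,v;a,b]\in\cE_\beta.$$
Since $\lambda(v)=0$ and $\lambda(h)=1$, we have $\ell\phi_1=\phi_0d$.
For $v,w\in L$, (\ref{reduce}) gives $[v,w;\cdot,\cdot]=0$, and hence
$\phi_1d(v\wedge w\otimes a\cdot b)=-J(h,v,w;a,b)=0$. We obtain a map of
two-term complexes
\begin{equation}
\label{compare}
(\cC\to\bar\cK_0)\longrightarrow(\cE_\beta\to P),
\end{equation}
which preserves the index and is compatible with enlarging $V$. We must show
that it is a quasi-isomorphism.

\smallskip
{\em Step 2: the case $V=\m$.}
Here $P\otimes A=P1\oplus L\oplus Ph$. Thus $\phi_0$ is onto, with kernel
$\Sym^2L\oplus L\cdot h$. Let $Z\subset\cC$ be spanned by the elements
$v\otimes1\wedge a$ with $v\in L$ and $a\in L\oplus Ph$. The boundary of
$v\wedge w\otimes1\cdot1$ shows that $v\otimes1\wedge w=w\otimes1\wedge v$ in
$\cC$, and we have $d(v\otimes1\wedge a)=v\cdot a$. So $d$ maps $Z$
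isomorphically onto the kernel of $\phi_0$.

As $\phi_1(Z)=0$, it remains to invert $\phi_1\colon\cC/Z\to\cE_\beta$. Let
$\bar a$ be the projection of $a$ to $P\otimes\m$, and set
$$\psi[a,b;u,v]=\bigl(\lambda(a)\bar b-\lambda(b)\bar a\bigr)\otimes u\wedge v.$$
This respects skew symmetry, vanishing at 1, and (\ref{three}). Since $J$ is
alternating in $a,b,c$, it suffices to check (\ref{five}) with each of these
three entries equal to 1, equal to $h$, or in $L$. The only nontrivial case is
$(h,v,w)$ with $v,w\in L$, and
$\psi J(h,v,w;a,b)=-d(v\wedge w\otimes a\cdot b)$. Identity (\ref{two}) is the
case $u=1$ of (\ref{five}). So $\psi$ is well defined. Clearly $\psi\phi_1=1$,
and $\phi_1\psi=1$ by (\ref{reduce}).

\smallskip
{\em Step 3: adding a generator.}
First we recall that
\begin{equation}
\label{torone}
\Tor_1^{\Sym V}(A,A)^+=0.
\end{equation}
Let $G$ be a free resolution of $A$ over $\Sym V$ with $G_0=\Sym V$. The Koszul
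complex on $\delta V$ with coefficients in $G\otimes_\Q G$ maps by equivariant
quasi-isomorphisms to the one with coefficients in $A\otimes A$ and to
$G\otimes_{\Sym V}G$. The invariant part of the latter ends with
$G_2\oplus\ext^2G_1\to G_1\to G_0$, which is exact at $G_1$. This proves
(\ref{torone}).

Now let $V'=V\oplus\Q w$ with $w$ homogeneous, and put $t=\lambda(w)$. The
Koszul complex $\cK'$ for $V'$ arises from the differential graded algebra $\cK$
by adjoining the invariant variable $t$ and an anti-invariant exterior variable
$\zeta$ with $d\zeta=\delta w-t\,\delta h$. Filter it by the subcomplexes
$$F_j=\sum_{i\le j}t^i\cK+\sum_{i<j}t^i\zeta\cK,\qquad F_0=\cK.$$
For $j\ge1$ the quotient $F_j/F_{j-1}$ is the cone of $-\delta h$ on $\cK$.
Since $P_V\otimes V=L\oplus P_Vh$, this cone is the Koszul complex on all of
$\delta V$, with homology $P_V\otimes\Tor^{\Sym V}(A,A)$. Because $V$ generates,
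$\Tor_0$ is $A$, and it disappears when we divide by $1\cdot A$. With
(\ref{torone}), we find that $\bar\cK'/\bar\cK$ has no homology in degrees 0
and 1. So $\bar\cK\to\bar\cK'$ is bijective on $H_0$ and surjective on $H_1$.

For injectivity, note that $\delta w$ lies in the ideal generated by $\delta V$.
Hence $\delta w=g\,\delta h+d\eta$ with $g\in\cK_0$ and $\eta\in\cK_1$.
Averaging, we may take $g$ invariant and $\eta$ anti-invariant. Then
$t\mapsto g$, $\zeta\mapsto\eta$ defines an equivariant retraction
$\cK'\to\cK$, so the map on $H_1$ is injective. Passing from $V$ to $\m$ one
generator at a time, we obtain the exact sequence.

\smallskip
{\em Step 4: reconstruction.}
The space $P$ is the direct sum of the span of $D_\beta$ and the image of $\ell$.
So $U_\beta$ solves uniquely for the unknowns of class $\beta$, in terms of
$D_\beta$ and lower unknowns. Suppose all relations in lower classes hold. By
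section \ref{symbols}, evaluation of relations is then a linear function on
$\cE_\beta$. It vanishes if and only if it vanishes on the basis
$U_\beta\cup E_\beta$. Induction on $\beta$ gives (a).

In $\Q[N]/(\mathrm{WDVV})$, the ideal generated by the unknowns, modulo its
square, is $\bigoplus_\beta\operatorname{coker}\ell$. This gives the first
assertion of (b). The second holds because $U_\beta\cup E_\beta$ is linearly
independent in $\cE_\beta$.

If $A^1$ generates $A$, take $V=A^1$; then $H_0(\beta)$ is finite-dimensional.
Otherwise there is a nonzero $z\in A^*$ vanishing on $A^0+A^1+\m^2$. The
surjection $P\to\Q[t]$ given by $\lambda(a)\mapsto tz(a)$ for $a\in A^{\ge2}$
kills the image of $\ell$. This proves (c), and the theorem.

\smallskip
The earlier theorems can be read off from (\ref{compare}). Being a
quasi-isomorphism, it forms a pushout square. So a function on $\bar\cK_0$
extends to a function on $P$ with prescribed values on linear contributions if
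and only if the two agree on $\cC$. By induction on $\beta$, numbers with at most
two insertions outside $V$ extend uniquely to a solution if and only if they
satisfy the relations $p[v,v';a,b]$ with $p\in P_V$ and $v,v'\in V$. This is the
formal version of the reconstruction in \cite{HM,R}. For $V=A^1$ it is
\cite[Theorem 1]{K}.

\section{Generation by divisors}
\label{divisors}

Under the dimension condition, Kresch's starting numbers reach classes with
$\langle\beta,-K\rangle=n+1$. The following bounds do not involve $n$.

\begin{pr}
\label{bounds}
Suppose $A=\Sym(A^1)/I$, with $I$ generated in degrees at most $D$. Let
$m=m(\beta)\le D$ be the least degree of a form $f\in I$ with $f(\beta)\ne0$.
Then $H_0(\beta)$ lies in indices at most $m$, and $H_1(\beta)$ in indices at
most $m+D$. For a complete intersection, $m+D$ can be replaced by $m+D-1$.
\end{pr}

Take $V=A^1$, so that $S=\Sym(\beta^\perp)$ and $\Sym A^1=S[h]$. The ring
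$S[h]/(f)$ is free over $S$ on $1,\ldots,h^{m-1}$. The kernel $I'$ of its map to
$A$ is generated over $S$ in degrees at most $D+m-1$. So $A\otimes_SA$ lies in
degrees at most $n+m-1$, and $\Tor_1^S(A,A)\subset I'\otimes_SA$ lies in degrees
at most $n+D+m-1$. These are the first two bounds. The cone of $\delta h$ gives
an exact sequence
$$\Tor_2^{S[h]}(A,A)^-\to\Tor_1^S(A,A)^+\xrightarrow{\ \delta h\ }\Tor_1^S(A,A)^-.$$
For a complete intersection the first term is zero, because
$\Tor_2=\ext^2\Tor_1$ over $S[h]$. Then $\delta h$ is injective and raises the
degree by one, which gives the last bound.

\smallskip
We turn to the converse of Kresch's theorem. The following uniqueness argument
is standard; compare \cite{HM,HLYZZ}.

\begin{lm}
\label{unique}
Let $\cO$ be a $\Q$-algebra on which the $\partial_v$, $v\in A^1$, act as
commuting derivations. Consider a solution to WDVV with structure constants in
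$\cO[[y_\tau]]$. Suppose that certain monomials in the operators
$X_v|_{y_\tau=0}$, $v\in A^1$, carry $1$ to a basis of $\cO\otimes A$, with
determinant $\Delta$. Then the coefficients of all $X_a$ are universal
polynomials in $\Delta^{-1}$, the entries of these operators, and their
derivatives.
\end{lm}

Indeed, suppose the $X_v$ are known modulo $(y_\tau)^k$. Then so is $X_a$, since
it is the combination of the given monomials which carries 1 to $a$. Now
$\partial_aX_v=\partial_vX_a$ gives the $X_v$ modulo $(y_\tau)^{k+1}$.

\begin{tm}
\label{converse}
Suppose $A$ is not generated by $A^1$. Then for every $M$ at least one of the
following holds.
\begin{enumerate}
\item[(i)] Two distinct solutions to WDVV agree for $|d|\le M$.
\item[(ii)] Some collection of numbers satisfies all relations with $|d|\le M$,
but no solution agrees with it for $|d|\le2$.
\end{enumerate}
For the cohomology of $G(2,4)$, (ii) holds for every $M$, with collections whose
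small quantum ring is generically generated by divisors.
\end{tm}

Let $Y\subset A^*$ be the annihilator of $A^0+A^1+\m^2$. It is graded and
nonzero. As $A^n=A^1A^{n-1}$, it is supported in degrees $2,\ldots,n-1$, so
$n\ge3$. Fix $\beta\in C$, and put $x=\langle\beta,\cdot\rangle$ and $q=e^x$.
Then $(x,x)=0$. If $\Gamma$ is a function of $x$ and of elements of $Y$, then the
linear terms of (\ref{split}) vanish for entries in $\m$. So for such $\Gamma$,
WDVV says that $(d\Gamma_{ab},d\Gamma_{uv})$ is symmetric.

\smallskip
{\em Case 1: some nonzero $z\in Y$ has $(z,z)=0$.}
A function $\Gamma=F(x,z)$ is a solution provided
$F_{xxx}F_{zzz}-F_{xxz}F_{xzz}=0$. Fix $k\ge\max(M,1)$ and try
$$F=qz\,(1+f_1t+f_2t^2+\cdots),\qquad t=q^kz^{k+2}.$$
With $j=1+i(k+2)$, the coefficient of $q^2z^{-1}t^i$ in the equation is
$j(j-1)(2i-2)f_i$ plus a quadratic form in $f_1,\ldots,f_{i-1}$. Thus $f_1$ is
arbitrary and determines the other $f_i$. This gives (i).

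\smallskip
{\em Case 2: the form on $Y$ is anisotropic.}
Then $Y$ is supported in degree $n/2$, so $n\ge4$ and $(x,Y)=0$. Choose an
orthogonal basis $z_i$ of $Y$, and nonzero rational numbers $\epsilon_i$ such
that the $\eta_i=\epsilon_i(z_i,z_i)$ are distinct. For $k\ge\max(M,0)+3$ put
$$u(x,z)=\sum_{j\ge0}(k-j)^{j-2}q^{k-j}\frac{z^j}{j!},\qquad
\Gamma=\sum_i\epsilon_i\int_0^{z_i}u(x,z)\,dz.$$
Define $w$ by $we^w=z/q$. Lagrange inversion gives
$\sum_j(a-j)^j(z/q)^j/j!=e^{aw}/(1+w)$. Hence $u_{xx}$, $u_{xz}$, $u_{zz}$ equal
$(qe^w)^a/(1+w)$ for $a=k,k-1,k-2$ respectively, and the Hessian of $u$ has
rank one. It follows that
$$(d\Gamma_{ab},d\Gamma_{a'b'})=\sum_i\epsilon_i\eta_i\,
u(x,z_i)_{ab}\,u(x,z_i)_{a'b'}$$
is symmetric. So $\Gamma$ solves WDVV, although it contains negative powers
of $q$.

We claim that divisors generate its quantum ring at $y_\tau=0$ over $\Q(q)$.
Write $z_i=\int c_i\cdot{}$ and $x=\int\gamma\cdot{}$, with $c_i\in A^{n/2}$ and
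$\gamma\in A^{n-1}$. The $c_i$ annihilate $A^1$ and $\m^2$, and together with
$A^1$ they generate $A$. Therefore $A=A'\oplus\langle c_i\rangle$, where $A'$ is
the subalgebra generated by $A^1$, and $A'$ contains $A^{\ge n-1}$. For
$v\in A^1$,
$$v*b=vb+x(v)\sum_i\epsilon_i
\bigl(q^kz_i(b)\gamma+q^kx(b)c_i+q^{k-1}z_i(b)c_i\bigr).$$
So $b_i=c_i+q\gamma+\eta_i^{-1}q^{2-k}\pt$ satisfies
$v*b_i=x(v)\eta_iq^{k-1}b_i$. Identify the quotient by the $b_i$ with $A'$. There
$X_v$ acts as classical multiplication plus a map from $A^1$ to $A^{\ge n-1}$,
and $n-1\ge3$. Hence the $X_v$ are nilpotent on the quotient, and 1 is a cyclic
vector for them. In particular the $\eta_iq^{k-1}$ are simple eigenvalues of
$X_h$, where $x(h)=1$. Since $X_h$ is self-adjoint and $\int b_i\ne0$, the
component of 1 along $b_i$ is nonzero. So the subring generated by divisors also
contains every $b_i$, which proves the claim.

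Let $\Gamma^\circ$ be obtained from $\Gamma$ by dropping the terms with $j\ge k$.
It involves only the classes $\beta,\ldots,k\beta$, and it satisfies all
relations with $|d|\le k-3$. Suppose a solution agrees with $\Gamma^\circ$ for
$|d|\le2$. Apply Lemma \ref{unique} over the fraction field of the ring of series
supported in $C\cup\{0\}$. It shows that the solution is $\Gamma$. But the term
$j=k+1$ of $\Gamma$ is a nonzero term of class $-\beta\notin C$. This gives (ii).

For $G(2,4)$, the space $Y$ is spanned by the pairing with a primitive class of
nonzero square, so we are in Case 2. The theorem is proved.

\section{Finitely many relations}
\label{finite}

In this section $-K$ is positive on $\Theta\setminus\{0\}$, and all collections
of numbers obey the dimension condition. Each $d$ then occurs with only finitely
many $\beta$. A {\em small product} is a collection of numbers with $|d|\le3$
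satisfying the relations with $d=0$. It defines a Frobenius algebra $B_y$ for
each $y\in A^1\otimes\C$. We call it {\em nondegenerate} if some $B_y$ is
semisimple or is generated by $A^1$.

Let $\mu$ multiply each homogeneous element by its degree, and let $U$ be
multiplication by $-K$ in $B_y$. In the semisimple case, write these as matrices
in the basis of primitive idempotents, with $U=\operatorname{diag}(u_i)$, and
consider the condition
\begin{equation}
\label{star}
\mu_{ij}=0\quad\text{whenever $i\ne j$ and $u_i=u_j$.}
\end{equation}

\begin{tm}
\label{fano}
\begin{enumerate}
\item[(a)] There is a finite set $\cF$ of relations such that a nondegenerate
small product extends to a solution to WDVV if and only if it extends to a
collection satisfying $\cF$. The solution is unique.
\item[(b)] Let $\dim A^1=1$. In the semisimple case (\ref{star}) is necessary for
an extension to exist; assume it there. Then a nondegenerate small product
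extends uniquely to a solution in which $\beta$ ranges over all of $\Lambda$. It
extends to an ordinary solution if and only if the resulting numbers with
$\beta\notin C$ vanish. These have $4\le|d|\le n-3$, so there are none if
$n\le6$.
\item[(c)] There is a ring $A$ of dimension 10, with $\dim A^1=1$, for which no
finite set of relations decides whether an arbitrary small product extends.
\end{enumerate}
\end{tm}

We need a local statement. Let $B$ be a finite-dimensional commutative
$\C$-algebra, $\mu$ an endomorphism with $\mu1=0$, and $U$ a multiplication
operator. A {\em family} through $(B,\mu,U)$ is a formal map
$\cA\colon B\to\End B$ with $\cA(0)=0$ whose derivatives $X_a=\partial_a\cA$
commute, reduce at 0 to the multiplication of $B$, and satisfy
$$X_a1=a,\qquad X_E=U+\cA+[\cA,\mu],\quad\text{where }E=U1+y-\mu y.$$
The last equation expresses homogeneity. A solution to WDVV gives a family
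through each $B_y$, namely the Hessian of $\Phi$ minus its value at that point.
Conversely, a family with self-adjoint $X_a$ comes from a formal potential.

The next lemma uses the methods of Dubrovin \cite{D} and Givental \cite{G}.
Repeated eigenvalues and resonance are treated in \cite{T,S,Co}. We include a
proof in the form required here. Put $\nabla=z\partial_z+\mu-U/z$.

\begin{lm}
\label{local}
{\rm(i)} If a family exists and $\epsilon\in B$ is idempotent, then some
$M\in\End B[[z]]$ commutes with $\nabla$ and has multiplication by $\epsilon$ as
its constant term.

{\rm(ii)} Let $B$ be semisimple, and suppose $\mu_{ii}-\mu_{jj}$ is never a
nonzero integer when $u_i=u_j$. Then a family exists if and only if (\ref{star})
holds, and it is unique. Its coefficients are universal polynomials in the
$\mu_{ij}$, the $(u_i-u_j)^{-1}$ for $u_i\ne u_j$, and the
$(k+\mu_{ii}-\mu_{jj})^{-1}$ for $u_i=u_j$, $k\ge1$. If $B$ is a Frobenius
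algebra and $\mu^*=n-\mu$, then all $\mu_{ii}=n/2$ and the $X_a$ are
self-adjoint.
\end{lm}

For (i), the equations of a family imply that the operators
$D_a=\partial_a+X_a/z$ and $z\partial_z+\mu-X_E/z$ all commute. Let $p$ be
multiplication by $\epsilon$ in $B$. Consider homogeneous polynomials $Q(y,z)$
with values in the endomorphisms which are off-diagonal for $p$. On these, the
map $Q\mapsto z\partial_\epsilon Q+[p,Q]$ is invertible: its two terms commute,
the first is nilpotent, and the second has eigenvalues $\pm1$. So, degree by
degree, we can conjugate $zD_\epsilon$ to an operator commuting with $p$. For the
same reason, no nonzero off-diagonal series commutes with that operator.
Conjugating $p$ back gives a projector $M(y,z)$. If $D'$ is any of our commuting
operators, then $z[D',M]$ is off-diagonal for $M$ and commutes with $D_\epsilon$,
so it is zero. Now set $y=0$.

For (ii), let $\mu_0$ be the diagonal part of $\mu$, and put
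$\nabla_0=z\partial_z+\mu_0-U/z$. For $R=1+R_1z+\cdots$, the equation
$\nabla R=R\nabla_0$ reads
$$[U,R_{k+1}]=kR_k+\mu R_k-R_k\mu_0.$$
For $k=0$ this forces (\ref{star}). Given (\ref{star}), the equation for $k-1$
determines $(R_k)_{ij}$ when $u_i\ne u_j$. The equation for $k$ then determines
$(k+\mu_{ii}-\mu_{jj})(R_k)_{ij}$ when $u_i=u_j$. So $R$ exists and is unique.

Let $\xi$ be a formal diagonal matrix. Order by order in $\xi$, there is a unique
factorization $Re^{\xi/z}=S^{-1}\tilde R$ with $S=1+S_1/z+\cdots$ and $\tilde R$
a power series in $z$. Put $\cA=-S_1$ and $\tilde R_0=\tilde R|_{z=0}$. From
$SR=\tilde Re^{-\xi/z}$ we get
$$dS\,S^{-1}=d\tilde R\,\tilde R^{-1}-z^{-1}\tilde R\,d\xi\,\tilde R^{-1},
\qquad S\nabla S^{-1}=\tilde R(\nabla_0-\xi/z)\tilde R^{-1}.$$
The coefficients of $z^{-1}$ give
$$d\cA=\tilde R_0\,d\xi\,\tilde R_0^{-1},\qquad
U+\cA+[\cA,\mu]=\tilde R_0(U+\xi)\tilde R_0^{-1}.$$
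In the coordinates $y=\cA1$ these are the equations of a family, and its
coefficients have the stated form.

Conversely, given a family, the images of the projectors $M(y,z)$ for the
primitive idempotents are lines which diagonalize all the operators in (i).
Choose generators of these lines, forming a matrix $\tilde R$ with
$\tilde R(0,0)=1$. The $D_a$ form a flat connection, so after rescaling the
generators it becomes $d+d\xi/z$, with $\xi$ a system of coordinates vanishing
at 0. A further rescaling by series in $z$ turns $\nabla$ into $\nabla_0$ at
$y=0$. Then $\tilde R|_{y=0}$ solves the equation for $R$. The matrix
$\tilde Re^{-\xi/z}R^{-1}$ is flat and equals 1 at $y=0$, so it has the form
$1-\cA/z+\cdots$. Thus the family is the one just constructed.

In the Frobenius case $R^*(-z)^{-1}$ solves the same equation as $R$, so equals
it. Uniqueness of the factorization gives $S^*(-z)S(z)=1$, whence $\cA^*=\cA$.
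This proves the lemma.

\smallskip
{\em Proof of Theorem \ref{fano}(a).}
Lemmas \ref{unique} and \ref{local} give uniqueness over $\C$. A complex
extension of a rational small product is therefore fixed by all automorphisms of
$\C$, hence rational. So we may work over $\C$.

Small products form an affine variety. The nondegenerate ones are covered by
finitely many open sets, on each of which, for a fixed $y$, either fixed
monomials in $A^1$ form a basis of $B_y$, or $B_y$ is semisimple. In the latter
case, pass to the finite cover which orders the idempotents, and stratify it by
the equalities among the $u_i$. We get finitely many varieties $Z$. By the two
lemmas, the Taylor coefficients at $y$ of any extension are given by fixed
regular functions on $Z$. For each $d$, the coefficient of $y_\tau^d$ in $\Gamma$
is a combination of a fixed finite set of exponentials. So each $N(\beta;d)$ is
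also given by a fixed regular function on $Z$.

An extension exists exactly where these functions satisfy all relations, which
is a closed condition on $Z$. By Chevalley's theorem, the nondegenerate small
products with no extension form a constructible set. Write it as a finite union
of affine varieties. The equations of one of these, together with all the
relations, form a countable system with no complex solution. Such a system
generates the unit ideal \cite{L}, so finitely many of the relations already
exclude that variety. These relations, for all the varieties, make up $\cF$.

\smallskip
{\em Proof of (b).}
Take $\Lambda=\Z$, with dual generator $h$, coordinate $x$, and $-K=\kappa h$,
$\kappa>0$. Rescaling by the grading identifies all the $B_y$, so we work at
$y=0$. There is a unique family with self-adjoint $X_a$. In the semisimple case
this is Lemma \ref{local}. If $h$ generates, uniqueness is Lemma \ref{unique},
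and existence is \cite[Theorem 4.5]{HM} over a point. That result provides a germ
of Frobenius manifold through $(B,\mu,U)$ whenever $B$ is a Frobenius algebra
generated by $U1$, $\mu1=0$ and $\mu^*=n-\mu$.

By homogeneity, the coefficient of $y_\tau^d$ in an entry of $X_a$, for $a$
homogeneous, satisfies an equation $\kappa g'(x)=kg(x)$ with $k\in\Z$. So it is a
multiple of the exponential $e^{\beta x}$ prescribed by the dimension condition.
In particular the family agrees with the small product along $y_\tau=0$.
Translating $x$ by $2\pi i$ thus gives another family through $(B,\mu,U)$, and
uniqueness forces $\beta\in\Z$. Finally, a new number has $|d|\ge4$, and if
$\beta\le0$ then
$|d|\le\sum d_j(\deg T_j-1)=\kappa\beta+n-3\le n-3$.

\smallskip
{\em Proof of (c).}
Let $A_0=\Q[h,c]/(h^4,hc,c^2)$ with $\deg h=1$, $\deg c=2$. Let
$A=A_0\oplus A_0^*$ be the square-zero extension, graded so that $n=5$. Take
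$K=-h$ and $C=\Z_{>0}$. For a parameter $\alpha$ with $\gamma=2-3\alpha\ne0$,
consider the semisimple algebra
$$B=\C[h,c]/(h^4-h,\ hc,\ c^2-\gamma c).$$
Identify its basis $1,h,h^2,b=h^3-\alpha-c,c$ with the basis $1,h,h^2,h^3,c$ of
$A_0$. Inserting powers of $e^x$ according to the grading makes $B$ a deformation
of $A_0$. So $B\oplus B^*$ defines a small product on $A$.

The only repeated eigenvalue of $U=h$ on $B$ is 0, with idempotents
$\epsilon_1=1-h^3-c/\gamma$ and $\epsilon_2=c/\gamma$. We have
$\mu\epsilon_2=2\epsilon_2$ and $\mu\epsilon_1=3\alpha-3h^3+c-2c/\gamma$.
Evaluating at the points $(h,c)=(0,0)$ and $(0,\gamma)$ shows that the block of
$\mu$ on $\ker U$ is $\operatorname{diag}(3\alpha,2)$. So (\ref{star}) holds.

If $3\alpha\notin\Z$, Lemma \ref{local} gives a family on $B$. Its coefficients
are rational functions of $\alpha$, defined over $\Q$ by uniqueness. Its product
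is the second derivative of a formal map $F\colon B\to B$. As in (b), a term of
$F$ containing $y_\tau^d$ with $|d|\ge3$ is a multiple of $e^{\beta x}$, where
$\beta\ge2-3+|d|>0$ because $A_0$ has top degree 3. We now use the familiar
cotangent construction $\Phi=\langle p,F\rangle$, $p\in B^*$. The WDVV equations
with an entry in $B^*$ are trivial or express associativity of the family. If all
four entries lie in $B$, then $W$ is linear in $p$, and its derivatives in $p$
vanish by the three symbols identity. So the small product extends. By
specializing, any given finite set of relations can be satisfied for all but
finitely many $\alpha$.

It remains to show that there is no extension when $3\alpha=3k+2$, $k\ge1$.
Suppose there is one, and apply Lemma \ref{local}(i) to $B\oplus B^*$ and
$\epsilon_2$. As $\nabla$ preserves both summands, one block of the result is an
$M\in\End B[[z]]$ commuting with $\nabla$, with constant term $\epsilon_2$.

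Put $\theta=z\partial_z$ and $e_j=3j-3\alpha$, so that $e_k=-2$. The equation
$(\theta+3\alpha)f=z^3\theta(\theta+3)^3f$ has the solution
$f=\sum_{j\ge0}f_jz^{e_j}$ with $f_0=1$ and
$3(j+1)f_{j+1}=e_j(e_j+3)^3f_j$. No $f_j$ is zero. Set
\begin{align*}
\sigma={}&\alpha(\theta+3)f\cdot1+z^2\theta(\theta+3)^2f\cdot h
+z\theta(\theta+3)f\cdot h^2\\
&+\theta f\cdot b+\sum_{j\ne k}\frac{e_j(e_j+3)}{e_j+2}f_jz^{e_j}\cdot c.
\end{align*}
Using $Uh^2=b+\alpha+c$, $Ub=(1-\alpha)h$ and $Uc=0$, we find
$\nabla\sigma=2f_kz^{-2}c$. The leading term of $\sigma$ is
$3\alpha z^{-3\alpha}\epsilon_1$. Hence $M\sigma$ has order greater than
$-3\alpha$, and $\nabla M\sigma=2f_kz^{-2}(c+O(z))$.

Suppose $M\sigma=z^e(t+O(z))$ with $-3\alpha<e\le-2$. Then $Ut=0$, and the
coefficient of $z^e$ in $\nabla M\sigma$ projects in $\ker U$ to
$\operatorname{diag}(e+3\alpha,e+2)\,t$. For $e<-2$ this forces $t=0$, so we may
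take $e=-2$. But then the $\epsilon_2$ component of the projection is zero,
whereas that of $2f_kc$ is not. This contradiction completes the proof.

\section{Examples}
\label{examples}

{\bf Example 1.} Let $n=2$ and $\dim A^1\ge3$, and take $V=A^1$, so that
$L=\beta^\perp$. The relations of lowest index, namely 2, are spanned by the
$[h,v;w,h]$ with $v,w\in L$. Written out, these are
$$N(\beta;1)\int vw+\frac12\sum_{\beta_1+\beta_2=\beta}
N(\beta_1;0)N(\beta_2;0)(\beta_1,\beta_2)
\langle\beta_1,v\rangle\langle\beta_1,w\rangle=0.$$
The form $\int vw$ is not identically zero on $L$, so $H_0(\beta)$ is spanned by
$N(\beta;0)$.

The only other index in which $H_1(\beta)$ could be nonzero is 3. There the
cycles are the kernel of the pairing $L\otimes A^1\to\Q$, and the boundaries
include $\bigl((\int va)w-(\int wa)v\bigr)\otimes a$ for $v,w\in L$. So
$w\otimes a$ is a boundary if $\int wa=0$ and $a$ lies off the line orthogonal
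to $L$. As $\dim A^1\ge3$, these elements span the cycles.

Therefore the numbers $N(\beta;0)$ alone determine a solution. They extend to one
exactly when, for each $\beta$, the sum above is a multiple of $\int vw$ on
$\beta^\perp$. The corresponding statement in \cite{K} uses three numbers in each
class and two types of relations.

\smallskip
{\bf Example 2.} Impose the dimension condition with the geometric $K$. The first
bound in Proposition \ref{bounds} is attained by $\bP^n$. The last is attained by
the toric threefold in \cite[Example 2]{K}, where $m=2$, $D=3$, and a necessary
relation has index 4. For a product of copies of $\bP^k$, the sets $E_\beta$ are
confined to classes with $\langle\beta,-K\rangle\le2k+1$. These classes are
indecomposable, so the relations in $E_\beta$ vanish identically, and the
solutions form an affine space.

\smallskip
{\bf Example 3.} For $G(2,N)$ with $N\ge4$, take $V=\langle h,c\rangle$ with
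$\deg c=2$. Then $P_V=\Q[t]$, and $L$ is spanned by $v=c-th$. The complex
(\ref{complex}) is a single square matrix, independent of $\beta$ up to rescaling
$t$. So $H_0$ and $H_1$ have the same rank $\rho$ over $\Q[t]$. If $v$ has Jordan
blocks $l_0\ge l_1\ge\cdots$ over $\Q(t)$, the formula for $H_0$ gives
$\rho=\sum jl_j$.

By semicontinuity, $v^k$ has rank at least that of the $k$th power of the ample
class. The ranks are equal, since by hard Lefschetz the latter is the largest
possible for a map raising degrees by at least $k$. Hence $l_j=2N-3-4j$ for
$0\le j\le(N-2)/2$. Under the dimension condition, every sufficiently large class
contributes exactly $\rho$ starting numbers and $\rho$ relations in $E_\beta$.
For $N=4,5,6,7$ we get $\rho=1,3,7,13$. The first two values are the counts of
exceptional numbers found in \cite[Examples 3 and 4]{K}.

\smallskip
{\bf Example 4.} The small quantum ring of any Grassmannian is semisimple
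\cite{Ab}. So parts (a) and (b) of Theorem \ref{fano} apply in a Zariski
neighborhood of its geometric small product. For $G(2,4)$ and $G(2,5)$ we have
$n\le6$, and the only conditions are associativity of the small product and
(\ref{star}).

\end{document}
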